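\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ind{{\mathbf 1}}

\begin{document}

\title[Sharp comparison of weak and strong moments]{Sharp comparison of weak and strong moments\\ for vectors with arbitrary independent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the centered random vectors with independent coordinates whose weak and strong moments are comparable. The comparison holds for all norms if and only if it holds for weighted maxima, with the same constants up to a universal factor. If the $2q$-th and $q$-th moments of the coordinates are comparable with constant $\alpha$, the optimal constant in the Lata{\l}a--Strzelecka inequality is of order $\alpha^2$. We also find the optimal trade-off between the two terms of that inequality. The proofs rest on a two-sided estimate of strong moments which needs no regularity assumption.
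\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X_1,\ldots,X_n$ be independent centered random variables. For a non-empty set $T\subset\R^n$ and $p\ge1$ put
\[
S:=\sup_{t\in T}\Bigl|\sum_{i=1}^nt_iX_i\Bigr|,\qquad
\sigma_p:=\sup_{t\in T}\Bigl\|\sum_{i=1}^nt_iX_i\Bigr\|_p .
\]
The strong moment $\|S\|_p=(\Ex S^p)^{1/p}$ dominates both $\Ex S$ and the weak moment $\sigma_p$. We ask when, and with which constants, these two quantities determine it, in the sense that
\begin{equation}\label{eq:ws}
\|S\|_p\le C_1\Ex S+C_2\sigma_p .
\end{equation}

For Gaussian variables \eqref{eq:ws} follows from concentration of measure. It was proved for random signs in \cite{DMS}, for symmetric variables with log-concave tails in \cite{La96}, and for symmetric variables whose moment ratios $\|X_i\|_q/\|X_i\|_p$ grow at most linearly in $q/p$ in \cite{LaTk}. For log-concave tails one may take $C_1=1$, but this fails in the last class \cite{SST}. Outside the independent setting, Zhang \cite{Zh} recently obtained \eqref{eq:ws} for all log-concave vectors.

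The most general result we know for independent coordinates is due to Lata{\l}a and Strzelecka \cite{LS}. They proved \eqref{eq:ws} with $C_1=C_2=C(\alpha)$ under the assumption
\begin{equation}\label{eq:doub}
\|X_i\|_{2q}\le\alpha\|X_i\|_q<\infty
\end{equation}
for all $q\ge2$ and all $i$. They also showed that this assumption is necessary for an infinite i.i.d.\ sequence. For large $\alpha$ their two arguments place the best constant between $c\sqrt\alpha$ and $C^{\log_2^2\alpha}$. They give no necessary condition when the distributions of the $X_i$ differ.

Our first result gives the right constants. It needs \eqref{eq:doub} only in a logarithmic range of exponents. For $\alpha,B>1$ define
\[
\Lambda(\alpha,B):=\max_{k=0,1,2,\ldots}\alpha^{k+2}B^{1-2^k},
\]
and note that $\Lambda(\alpha,B)=\alpha^2$ for $B\ge\alpha$.

\begin{theorem}\label{thm:sharp}
Let $\alpha\ge2$. Suppose that $X_1,\ldots,X_n$ are independent and centered, and that $X_i$ satisfies \eqref{eq:doub} for $2\le q\le2\log_2(i+1)$. Then for all $p\ge1$ and all non-empty $T\subset\R^n$,
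\begin{equation}\label{eq:sharp}
\|S\|_p\le C\bigl(\alpha^2\,\Ex S+\alpha\,\sigma_p\bigr).
\end{equation}
More generally, for every $B\ge2$,
\begin{equation}\label{eq:trade}
\|S\|_p\le C\bigl(\Lambda(\alpha,B)\,\Ex S+B\sigma_p\bigr).
\end{equation}
Here $C$ is a universal constant.
\end{theorem}

Up to the value of $C$, no better pairs of constants exist.

\begin{theorem}\label{thm:opt}
Let $\alpha>1$ and $C_1,C_2\ge1$. Suppose that \eqref{eq:ws} holds for all $n$, $p$ and $T$ whenever the $X_i$ are i.i.d., symmetric and satisfy \eqref{eq:doub} for all $q\ge2$. Then
\[
C_1\ge\alpha^2\qquad\text{and}\qquad C_1\ge\tfrac12\Lambda(\alpha,2C_2).
\]
\end{theorem}

Theorem \ref{thm:sharp} is a consequence of a necessary and sufficient condition, valid for arbitrary distributions. Let $X_i^*(u):=\inf\{s\ge0\colon\Pr(|X_i|>s)\le u\}$ be the non-increasing rearrangement of $|X_i|$, and let
\[
M_{i,r}(u):=\Bigl(\frac1u\int_0^uX_i^*(s)^r\,ds\Bigr)^{1/r},\qquad 0<u\le1,\ r\ge1 .
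\]

\begin{theorem}\label{thm:char}
Let $1\le p_0<\infty$ and let $X_1,\ldots,X_n\in L_{p_0}$ be independent and centered. For $A,B\ge1$ consider the following conditions.
\begin{enumerate}
\item[(i)] $\|S\|_p\le A\,\Ex S+B\sigma_p$ for all $p\in[1,p_0]$ and all non-empty $T\subset\R^n$.
\item[(ii)] For all $p\in[1,p_0]$ and all $a_1,\ldots,a_n\ge0$,
\[
\bigl\|\max_ia_i|X_i|\bigr\|_p\le A\,\Ex\max_ia_i|X_i|+B\max_ia_i\|X_i\|_p .
\]
\item[(iii)] For every $p\in[1,p_0]$ there are $d_{i,p}\ge0$ with $\sum_id_{i,p}\le1$ such that
\begin{equation}\label{eq:rh}
M_{i,p}(u)\le\max\bigl\{AM_{i,1}(u),\,B\|X_i\|_p\bigr\}
\end{equation}
for all $i$ and all $d_{i,p}<u\le1$.
\end{enumerate}
If one of them holds with constants $(A,B)$, then the other two hold with constants $(CA,CB)$, where $C$ is universal.
\end{theorem}

The main step is to identify the term that is missing from \eqref{eq:ws} in general. For $p\ge2$ and $v\in(0,1)^n$ set
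\[
W_p(v):=\sup\Bigl\{\sum_{i\in I}|t_i|M_{i,r_i}(v_i)\colon\ t\in T,\ I\subset\{1,\ldots,n\},\ r_i\ge2,\ \sum_{i\in I}r_i\le p\Bigr\}.
\]
Let $U=(U_1,\ldots,U_n)$ be uniformly distributed on $(0,1)^n$.

\begin{theorem}\label{thm:two}
Let $p\ge2$ and let $X_1,\ldots,X_n\in L_p$ be independent and centered. Then for every non-empty $T\subset\R^n$,
\[
\frac1C\|S\|_p\le\Ex S+\sigma_p+\Ex W_p(U)\le C\|S\|_p,
\]
where $C$ is universal.
\end{theorem}

\begin{remark}
By Theorems \ref{thm:sharp} and \ref{thm:opt}, the best constant $C(\alpha)$ in \cite[Theorem 1.1]{LS} is of order $\alpha^2$. The term $k=1$ of $\Lambda$ gives $C_1C_2\ge\alpha^3/4$, so neither coefficient in \eqref{eq:sharp} can be lowered while the other is kept. One may also have a universal $C_2$. The best $C_1$ is then $\alpha^{\log_2\log_2\alpha+O(1)}$ as $\alpha\to\infty$.
\end{remark}

\begin{remark}
For $n$ identically distributed variables, (iii) says that \eqref{eq:rh} holds for $u>1/n$. So for an infinite centered i.i.d.\ sequence of non-zero variables with finite moments, the best constant $C_1=C_2$ in \eqref{eq:ws} is, up to a universal factor,
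\[
\sup_{p\ge1}\ \sup_{0<u\le1}\frac{M_{1,p}(u)}{M_{1,1}(u)+\|X_1\|_p}.
\]
\end{remark}

\begin{remark}
The control of sums by maxima goes back to Hoffmann-J{\o}rgensen. The optimal form of his inequality (see \cite{KS} and \cite[Theorem 6.20]{LT}) gives the implication from (ii) to (i) with a loss of order $p/\log p$. Theorem \ref{thm:char} has no loss in $p$. An earlier distribution-free formula for $\|S\|_p$ is due to Hitczenko and Montgomery-Smith \cite{HMS}. It involves a quantile of the sum at a level of order $e^{-p}$, whereas Theorem \ref{thm:two} involves only first moments and one-dimensional quantities.
\end{remark}

{\bf Open questions.} Theorem \ref{thm:char} concerns a whole interval of exponents, and we do not know an equally explicit criterion for a single $p$. We also do not know whether (i) and (ii) remain equivalent for independent multidimensional blocks, with $a_i|X_i|$ replaced by arbitrary seminorms of the blocks.

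\medskip

Section \ref{sec:weak} collects the tools and gives lower bounds for weak moments. Theorem \ref{thm:two} is proved in Section \ref{sec:two} and Theorem \ref{thm:char} in Section \ref{sec:char}. In Section \ref{sec:doub} we deduce Theorem \ref{thm:sharp}, and in Section \ref{sec:opt} we construct the examples for Theorem \ref{thm:opt}.

\medskip

The letter $C$ stands for a universal constant, which may change from line to line. By $(\ve_i)$ we denote independent symmetric signs, independent of all other variables.

\section{Lower bounds for weak moments}\label{sec:weak}

In Sections \ref{sec:weak}--\ref{sec:char} we make the following reductions. By monotone convergence we take $T$ finite. We assume that $T\ne\{0\}$ and that no $X_i$ vanishes a.s. Passing from $X_i$ to $\ve_iX_i$ preserves $|X_i|$ and changes $\|S\|_p$ and $\sigma_p$, $p\ge1$, by a factor of at most $2$ \cite[Lemma 6.3]{LT}. So we assume that
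\[
X_i=\ve_iY_i,\qquad Y_i=X_i^*(U_i).
\]
We write $N_k:=\max_{t\in T}\max_{|I|\le k}\sum_{i\in I}|t_i|Y_i$.

We use three classical results. The first is Talagrand's inequality \cite{Ta96} in its moment form \cite[Proposition 3.1]{GLZ}. If $(\xi_i(t))_{t\in T}$, $i\le n$, are independent centered vectors, $|\xi_i(t)|\le b$ and $Z=\max_t|\sum_i\xi_i(t)|$, then for $p\ge1$,
\begin{equation}\label{eq:tal}
\|Z\|_p\le C\Bigl(\Ex Z+\sqrt p\max_t\Bigl(\sum_i\Ex\xi_i(t)^2\Bigr)^{1/2}+pb\Bigr).
\end{equation}
The second is the contraction principle \cite[Theorem 4.12]{LT}. If $\varphi_i$ is $L_i$-Lipschitz and $\varphi_i(0)=0$, then
\begin{equation}\label{eq:contr}
\Ex\max_{t\in T}\Bigl|\sum_i\ve_i\varphi_i(t_i)\Bigr|\le2\,\Ex\max_{t\in T}\Bigl|\sum_i\ve_iL_it_i\Bigr|.
\end{equation}
The third is the Hoffmann-J{\o}rgensen inequality \cite[Proposition 6.8]{LT}, in the form
\begin{equation}\label{eq:hj}
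\|S\|_p\le C(\Ex S+\|N_1\|_p),\qquad1\le p\le2 .
\end{equation}

Some elementary facts will also be needed. First,
\begin{equation}\label{eq:signs}
\|N_k\|_p\le2^{k/p}\|S\|_p .
\end{equation}
To see this, condition on $Y$ and choose the optimal $t$ and $I$. Jensen's inequality removes the terms outside $I$, and the remaining terms $t_i\ve_iY_i$ are all non-negative with probability at least $2^{-k}$.

Second, if $Z_i\ge0$ are independent and $\mu=\Ex\max_iZ_i<\infty$, then
\begin{equation}\label{eq:max}
\sum_i\Ex(Z_i-2\mu)_+\le2\mu .
\end{equation}
Indeed, for $z>2\mu$ we have
\[
\Pr(\max_iZ_i>z)\ge\sum_i\Pr(Z_i>z)\Pr(\max_{j\ne i}Z_j\le z)\ge\frac12\sum_i\Pr(Z_i>z),
\]
and we integrate over $z$.

Third, $M_{i,r}(u)$ is non-decreasing in $r$, is continuous and non-increasing in $u$, and is at least $X_i^*(u)$. For $0<u\le u'\le1$ and $z\ge0$,
\begin{gather}
u^{1/r}M_{i,r}(u)\le(u')^{1/r}M_{i,r}(u')\le\|X_i\|_r,\label{eq:M1}\\
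M_{i,r}(u)^r\le z+u^{-1}\Ex(Y_i^r-z)_+ .\label{eq:M2}
\end{gather}

Finally, we have the following \emph{splitting property}. A finite family of positive numbers with sum at most $2p$ splits into at most $16$ parts, each of which is a singleton or has sum at most $p/4$. To obtain the parts, start from singletons and keep merging any two parts whose sums are both at most $p/8$.

The next two lemmas are close in spirit to Lata{\l}a's estimates \cite{La97} for moments of real sums. We prove them directly.

\begin{lemma}\label{lem:pos}
Let $Z_i\ge0$ be finitely many independent variables in $L_q$. If $r_i>0$ and $\sum_ir_i\le q/2$, then $\sum_i\|Z_i\|_{r_i}\le2\|\sum_iZ_i\|_q$.
\end{lemma}

\begin{proof}
We may assume that $s:=\sum_i\|Z_i\|_{r_i}>0$. Let $J:=\{i\colon\|Z_i\|_{r_i}\ge r_is/q\}$. Then $s':=\sum_{i\in J}\|Z_i\|_{r_i}\ge s/2$. The numbers $\theta_i:=\|Z_i\|_{r_i}/s'$, $i\in J$, add up to one and satisfy $q\theta_i\ge r_i$. The AM--GM inequality and independence give
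\[
\Bigl\|\sum_iZ_i\Bigr\|_q\ge\Bigl\|\prod_{i\in J}(Z_i/\theta_i)^{\theta_i}\Bigr\|_q
=\prod_{i\in J}\bigl(\|Z_i\|_{q\theta_i}/\theta_i\bigr)^{\theta_i}\ge s'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
Let $p\ge2$, let $\xi_1,\ldots,\xi_n\in L_p$ be independent and symmetric, and let $\sigma\ge\|\sum_i\xi_i\|_p$.
\begin{enumerate}
\item[(a)] If $r_i\in[2,p]$ and $\sum_{i\in I}r_i\le2p$, then $\sum_{i\in I}\|\xi_i\|_{r_i}\le64\sigma$.
\item[(b)] If $r\in[2,p]$, $a>128\sigma/p$ and $x_i:=\|\xi_i\|_r/(ra)$, then
\[
\sum_i\min\{x_i,x_i^r\}\le3p/r.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Use the splitting property. A singleton contributes at most $\|\xi_i\|_p\le\sigma$. Any other part $J$ contributes at most $2\|\sum_{i\in J}|\xi_i|\|_p\le4\sigma$, by Lemma \ref{lem:pos} and \eqref{eq:signs}.

(b) Let $k:=\lfloor p/r\rfloor\ge p/(2r)$. Call a set $J$ heavy if $\sum_{i\in J}x_i^r\ge1$. For a heavy set,
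\[
\Ex\Bigl|\sum_{i\in J}\xi_i\Bigr|^r\ge\Ex\Bigl(\sum_{i\in J}\xi_i^2\Bigr)^{r/2}\ge\sum_{i\in J}\Ex|\xi_i|^r\ge(ra)^r .
\]
Since $kra>64\sigma$, part (a) applied to block sums shows that there are no $k$ disjoint heavy sets. In particular fewer than $k$ of the $x_i$ exceed $1$, and by (a) their sum is at most $64\sigma/(ra)\le p/r$. The other indices can be grouped into heavy sets with $\sum_Jx_i^r\le2$ and one set which is not heavy. So they contribute at most $2k\le2p/r$.
\end{proof}

\section{Two-sided bounds for strong moments}\label{sec:two}

We begin with a one-sided penalty inequality of the kind studied by Talagrand \cite[Section 4.4]{Ta95}. The induction on the dimension is Maurey's tensorization argument \cite{Ma}. We write $|D|$ for the Lebesgue measure of $D\subset(0,1)^n$.

\begin{lemma}\label{lem:tau}
Let $w_i\colon[0,\infty)\times(0,1)\to[1,\infty)$ be continuous in the first variable and satisfy
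\begin{equation}\label{eq:w}
\Ex\,w_i(Y_i,v)\ind_{\{w_i(Y_i,v)>1\}}\le v/12,\qquad0<v<1 .
\end{equation}
Then for every Borel set $D\subset(0,1)^n$ with $|D|>0$,
\[
\Ex\inf_{v\in D}\prod_{i=1}^nw_i(Y_i,v_i)\le\frac1{|D|}.
\]
\end{lemma}

\begin{proof}
With the convention $1/0=\infty$, we show that every bounded Borel function $h\ge0$ on $(0,1)^n$ satisfies
\begin{equation}\label{eq:tau}
\Ex\inf_v\frac{\prod_iw_i(Y_i,v_i)}{h(v)}\le\frac1{\int h}.
\end{equation}
The lemma is the case $h=\ind_D$. The infimum is upper semicontinuous in $Y$, hence measurable.

Let $n=1$. We may assume that $\sup h=1$. Denote the infimum by $F$ and put
\[
\ell(s):=|\{h<1/s\}|,\qquad J:=\int_1^2\ell(s)\,ds\ge\ell(2).
\]
For $s>1$ the set $\{h\ge1/s\}$ is non-empty and its infimum is at most $\ell(s)$. For $v$ in this set we have $F\le sw_1(Y_1,v)$. So \eqref{eq:w} gives $\Pr(F>s)\le\ell(s)/12$ and $\Ex(F-2)_+\le\ell(2)/6$. Therefore
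\[
\Ex F\le1+\int_1^2\Pr(F>s)\,ds+\Ex(F-2)_+\le1+\frac J4 .
\]
On the other hand $\int h=1-\int_1^\infty\ell(s)s^{-2}ds\le1-J/4$, and \eqref{eq:tau} follows.

For $n>1$, integrate first over $Y_1,\ldots,Y_{n-1}$. By induction the result is at most $\inf_{v_n}w_n(Y_n,v_n)/\bar h(v_n)$, where $\bar h(v_n)=\int h(v',v_n)\,dv'$. Now apply the case $n=1$ to $\bar h$.
\end{proof}

For $p\ge2$ let $R:=\{2,3,\ldots,\lfloor p\rfloor\}\cup\{p\}$. Then
\begin{equation}\label{eq:R}
\sum_{r\in R}6^{-r}\le\frac1{30}+\frac1{36}<\frac1{12}.
\end{equation}
The truncation at a level of order $\sigma_p/p$ in the next proof is borrowed from \cite[Section 3]{LS}.

\begin{proposition}\label{prop:up}
If $p\ge2$ and $\Pr(W_p(U)\le m)\ge1/2$, then
\[
\|S\|_p\le C(\Ex S+\sigma_p+m).
\]
\end{proposition}

\begin{proof}
Let $b:=300(m+\sigma_p)/p$ and $\varphi(x):=\max\{-b,\min\{x,b\}\}$. Then $S\le S'+\Phi(Y)$, where
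\[
S':=\max_{t\in T}\Bigl|\sum_i\ve_i\varphi(t_iY_i)\Bigr|,\qquad
\Phi(y):=\max_{t\in T}\sum_i(|t_i|y_i-b)_+ .
\]
By \eqref{eq:contr}, $\Ex S'\le2\Ex S$. Lemma \ref{lem:weak}(b) with $r=2$ and $a=b/2$ gives, for $t\in T$,
\[
\sum_i\Ex\varphi(t_iY_i)^2\le\sum_i\min\{b^2,\|t_iX_i\|_2^2\}\le\tfrac32pb^2 .
\]
Hence $\|S'\|_p\le C(\Ex S+pb)$ by \eqref{eq:tal}. It remains to show that $\|\Phi(Y)\|_p\le Cm$.

Define
\[
w_i(y,v):=\max\Bigl\{1,\ \max_{r\in R}\Bigl(\frac y{6M_{i,r}(v)}\Bigr)^r\Bigr\}.
\]
If $w_i(Y_i,v)>1$, then $Y_i>X_i^*(v)$, and so $U_i<v$. Since $\Ex Y_i^r\ind_{\{U_i<v\}}=vM_{i,r}(v)^r$, condition \eqref{eq:w} follows from \eqref{eq:R}. Let $D:=\{W_p\le m\}$. By Lemma \ref{lem:tau} it suffices to prove the deterministic bound
\begin{equation}\label{eq:det}
\Phi(y)\le30e\,m\Bigl(\prod_iw_i(y_i,v_i)\Bigr)^{1/p},\qquad y\in[0,\infty)^n,\ v\in D .
\end{equation}

Fix such $y,v$ and fix $t\in T$. Put
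\[
c_i:=\ln w_i(y_i,v_i),\qquad\lambda:=\max\Bigl\{1,\frac1p\sum_ic_i\Bigr\}.
\]
Let $r_i$ be the least element of $R$ with $r_i\ge c_i/\lambda$. It exists because $c_i/\lambda\le p$. With $z_i:=|t_i|M_{i,r_i}(v_i)$ we have
\begin{equation}\label{eq:yz}
|t_i|y_i\le6e^{c_i/r_i}z_i\le6e^\lambda z_i .
\end{equation}
Let $I:=\{i\colon z_i>2r_im/p\}$. We consider three kinds of indices.

\textbf{Case 1.} $i\in I$. If $\sum_{i\in I}r_i>p$, then some $J\subset I$ satisfies $p/2\le\sum_{i\in J}r_i\le p$. This gives $W_p(v)\ge\sum_{i\in J}z_i>m$, which is impossible. So $\sum_{i\in I}r_i\le p$, and hence $\sum_{i\in I}z_i\le W_p(v)\le m$. By \eqref{eq:yz}, $\sum_{i\in I}|t_i|y_i\le6e^\lambda m$.

\textbf{Case 2.} $i\notin I$ and $c_i\le1$. Then $r_i=2$ and $|t_i|y_i\le24\sqrt e\,m/p\le b$. These indices contribute nothing.

\textbf{Case 3.} $i\notin I$ and $c_i>1$. We claim that $r_ie^{c_i/r_i}\le2c_ie^\lambda/\lambda$. If $c_i\ge\lambda$, this holds because $c_i/\lambda\le r_i\le2c_i/\lambda$. If $1<c_i<\lambda$, it holds because $r_i=2$ and $e^x/x$ increases on $[1,\infty)$. By \eqref{eq:yz}, the sum of $|t_i|y_i$ over these indices is at most
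\[
\frac{12m}p\cdot\frac{2e^\lambda}\lambda\sum_ic_i\le24e^\lambda m .
\]

Altogether $\Phi(y)\le30e^\lambda m$, which implies \eqref{eq:det}.
\end{proof}

For the opposite estimate we need a maximal inequality. Let $H_i$ be the Hardy operator in the $i$-th variable,
\[
H_if(v):=\frac1{v_i}\int_0^{v_i}f(v_1,\ldots,v_{i-1},s,v_{i+1},\ldots,v_n)\,ds,
\]
and let $H_I:=\prod_{i\in I}H_i$.

\begin{lemma}\label{lem:hardy}
Let $k\ge1$ be an integer. For each $I\subset\{1,\ldots,n\}$ with $|I|\le k$, let $f_I\ge0$ be a Borel function on $(0,1)^n$ which depends only on the coordinates in $I$. Then
\[
\Ex\max_I\bigl(H_If_I(U)\bigr)^2\le(20e)^k\,\Ex\max_If_I(U)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $\mu:=\Ex\max_If_I^2<\infty$. Let first $k=1$, and put $g_i:=(f_{\{i\}}-\sqrt{2\mu})_+$. By \eqref{eq:max}, $\sum_i\Ex g_i^2\le2\mu$. The constant $f_\emptyset$ is at most $\sqrt\mu$, so $\max_IH_If_I\le\sqrt{2\mu}+\max_iH_ig_i$. Hardy's inequality $\|H_ig_i\|_2\le2\|g_i\|_2$ gives
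\begin{equation}\label{eq:k1}
\Ex\max_I(H_If_I)^2\le4\mu+8\sum_i\Ex g_i^2\le20\mu .
\end{equation}

For general $k$ we use the standard decoupling by a random partition. Assign the indices independently and uniformly to classes $J_1,\ldots,J_k$. Call $I$ good if it meets each class at most once. Each $I$ is good with probability at least $k!/k^k\ge e^{-k}$. So it suffices to fix a partition and prove the inequality for the maximum over good sets, with constant $20^k$.

Let $F_l:=\max_{I\text{ good}}H_{I\cap(J_1\cup\dots\cup J_l)}f_I$ for $0\le l\le k$. Given $l\ge1$, freeze the coordinates outside $J_l$ and group the good sets according to $I\cap J_l$. This gives $F_{l-1}=\max\{h_0,\max_{i\in J_l}h_i\}$, where $h_0$ is constant and $h_i$ depends only on the $i$-th coordinate. Moreover $F_l\le\max\{h_0,\max_{i\in J_l}H_ih_i\}$. By \eqref{eq:k1}, $\Ex F_l^2\le20\Ex F_{l-1}^2$, and we iterate.
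\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The first inequality is Proposition \ref{prop:up} with $m=2\Ex W_p(U)$. For the second we must show that $\Ex W_p(U)\le C\|S\|_p$.

Let $\tau_i:=\max_{t\in T}|t_i|$ and $W':=\max_i\tau_iM_{i,p}(U_i)$. Let $W''$ be defined like $W_p(U)$, but with the constraint $\sum_{i\in I}r_i\le p/4$. By the splitting property, $W_p(U)\le16(W'+W'')$.

Put $\mu:=\Ex N_1^p$ and $e_i:=\Ex((\tau_iY_i)^p-2\mu)_+$. By \eqref{eq:M2} we have $(W')^p\le2\mu+\max_ie_i/U_i$, and by \eqref{eq:max} we have $\sum_ie_i\le2\mu$. Thus
\[
\Pr\bigl((W')^p>(2+z)\mu\bigr)\le2/z,\qquad z>0.
\]
Since $p\ge2$, this and \eqref{eq:signs} yield $\Ex W'\le C\mu^{1/p}\le C\|S\|_p$.

Next let $k:=\lfloor p\rfloor$ and $f_I(u):=\max_{t\in T}(\sum_{i\in I}|t_i|X_i^*(u_i))^{p/2}$. Note that $M_{i,r}(v_i)=\|X_i^*(v_iU_i)\|_r$. If $\sum_{i\in I}r_i\le p/4$, then Lemma \ref{lem:pos} with $q=p/2$ gives
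\[
\sum_{i\in I}|t_i|M_{i,r_i}(v_i)\le2\bigl(H_If_I(v)\bigr)^{2/p},\qquad t\in T.
\]
By Lemma \ref{lem:hardy} and \eqref{eq:signs}, $\Ex(W'')^p\le2^p(20e)^k\Ex N_k^p\le C^p\Ex S^p$.
\end{proof}

\section{From maxima to arbitrary suprema}\label{sec:char}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Condition (ii) is the case of (i) in which $T$ consists of multiples of the coordinate vectors. Three implications remain.

\medskip
\textbf{(ii) implies (iii).} Fix $p$. Call $u\in(0,1]$ bad for $i$ if
\[
M_{i,p}(u)>8\max\{AM_{i,1}(u),B\|X_i\|_p\}.
\]
Let $d_{i,p}$ be the supremum of the bad points, or $0$ if there are none. Suppose that $\sum_id_{i,p}>1$. Then there are a set $I$ and bad points $u_i$, $i\in I$, with $s:=\sum_{i\in I}u_i\in(1,2]$.

Take $a_i:=1/M_{i,p}(u_i)$ for $i\in I$ and $a_i:=0$ otherwise. Let $\chi_i:=\ind_{\{U_i\le u_i\}}$. Since $Y_i\le M_{i,1}(u_i)+Y_i\chi_i$, we get
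\[
\Ex\max_ia_iY_i\le(1+s)\max_{i\in I}a_iM_{i,1}(u_i)<\frac3{8A}.
\]
Also $\max_ia_i\|X_i\|_p<1/(8B)$. So (ii) gives $\|\max_ia_iY_i\|_p<1/2$. On the other hand, by independence and Jensen's inequality,
\[
\Ex\max_i(a_iY_i)^p\ge\sum_{i\in I}\Ex\frac{(a_iY_i)^p\chi_i}{1+\sum_{j\in I\setminus\{i\}}\chi_j}\ge\frac s{1+s}\ge\frac12 .
\]
This contradiction proves (iii) with constants $(8A,8B)$.

\medskip
\textbf{(iii) implies (ii).} We may assume that $\mu:=\Ex\max_ia_iY_i>0$. Put
\[
e_i:=\Ex(a_iY_i-2\mu)_+,\qquad u_i:=\min\{1,\ d_{i,p}+e_i/\mu+1/n\}.
\]
By \eqref{eq:max}, $\sum_iu_i\le4$. Inequality \eqref{eq:rh} holds at $u_i$, since it is trivial at $u=1$. Moreover $a_iM_{i,1}(u_i)\le3\mu$. This is clear if $u_i=1$ and follows from \eqref{eq:M2} otherwise. Hence
\[
\kappa:=\max_ia_iM_{i,p}(u_i)\le3A\mu+B\max_ia_i\|X_i\|_p .
\]
Finally,
\[
\Ex\max_i(a_iY_i)^p\le\kappa^p+\sum_i\Ex(a_iY_i)^p\ind_{\{U_i\le u_i\}}\le5\kappa^p .
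\]
This is (ii) with constants $(15A,5B)$.

\medskip
\textbf{(iii) implies (i).} Let first $p\le2$. The previous implication, with $a_i=\max_{t\in T}|t_i|$, and \eqref{eq:signs} give $\|N_1\|_p\le30A\,\Ex S+5B\sigma_p$. We conclude by \eqref{eq:hj}.

Now let $2\le p\le p_0$. We will bound a median of $W_p(U)$. For $r\in R$ define
\[
g_{i,r}(u):=\begin{cases}M_{i,r}(u)&\text{if }u\le1\text{ and }M_{i,r}(u)\le AM_{i,1}(u),\\0&\text{for all other }u>0,\end{cases}
\]
and put
\[
V_{i,r}:=g_{i,r}(6^rU_i),\qquad V_i:=\max_{r\in R}V_{i,r}.
\]
By \eqref{eq:R}, the event $\Omega_0:=\{6^rU_i>d_{i,r}\text{ for all }i\le n,\ r\in R\}$ has probability at least $11/12$. On this event
\begin{equation}\label{eq:MV}
M_{i,r}(U_i)\le6\bigl(V_{i,r}+B\|X_i\|_r\bigr),\qquad i\le n,\ r\in R .
\end{equation}
Indeed, if $6^rU_i>1$, then $M_{i,r}(U_i)\le6\|X_i\|_r$ by \eqref{eq:M1}. Otherwise $M_{i,r}(U_i)\le6M_{i,r}(6^rU_i)$, and (iii) applies at the point $6^rU_i$.

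We next show that
\begin{equation}\label{eq:cx}
\Ex\max_{t\in T}\Bigl|\sum_i\ve_it_iV_i\Bigr|\le2A\,\Ex S .
\end{equation}
Fix $z\ge0$, and suppose that the set $\{g_{i,r}>z\}$ is non-empty. Let $u_0$ be its supremum. By continuity and monotonicity, $M_{i,r}(u_0)\le AM_{i,1}(u_0)$ and $M_{i,r}\ge z$ on $(0,u_0]$. Since $r\ge2$, \eqref{eq:M1} gives $\int_0^{u_0}M_{i,r}\le2u_0M_{i,r}(u_0)$. Thus
\[
\int_0^1(g_{i,r}-z)_+\le\int_0^{u_0}(M_{i,r}-z)\le u_0\bigl(2AM_{i,1}(u_0)-z\bigr)\le\Ex(2AY_i-z)_+ .
\]
The resulting bound is trivial if the set is empty. Therefore
\[
\Ex(V_i-z)_+\le\sum_{r\in R}6^{-r}\int_0^1(g_{i,r}-z)_+\le\Ex(2AY_i-z)_+,\qquad z\ge0 .
\]
It follows that $\Ex f(V_i)\le\Ex f(2AY_i)$ for every convex non-decreasing $f$ on $[0,\infty)$. The function $x\mapsto\Ex_\ve\max_t|\sum_i\ve_it_ix_i|$ is convex and even in each variable. Replacing the $V_i$ by $2AY_i$ one at a time proves \eqref{eq:cx}.

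Set $a:=129\sigma_p/p$ and
\[
\psi_i(s):=\max_{r\in R}\bigl(|s|V_{i,r}-ra\bigr)_+,\qquad\Psi:=\max_{t\in T}\sum_i\psi_i(t_i).
\]
If we round the exponents in the definition of $W_p$ up to elements of $R$, their sum stays below $2p$. So \eqref{eq:MV} and Lemma \ref{lem:weak}(a) give
\begin{equation}\label{eq:WPsi}
W_p(U)\le6\bigl(\Psi+2pa+64B\sigma_p\bigr)\qquad\text{on }\Omega_0 .
\end{equation}

For $x\ge0$ and $r\ge2$ we have $\int_0^1(xu^{-1/r}-1)_+du\le2\min\{x,x^r\}$. Indeed, the integral is always at most $2x$, and it equals $x^r/(r-1)$ for $x\le1$. Let $t\in T$ and $x_{i,r}:=\|t_iX_i\|_r/(ra)$. By \eqref{eq:M1}, Lemma \ref{lem:weak}(b) and \eqref{eq:R},
\[
\sum_i\Ex\psi_i(t_i)\le\sum_{r\in R}6^{-r}\,2ra\sum_i\min\{x_{i,r},x_{i,r}^r\}\le pa .
\]
The random functions $\psi_i$ are independent, $\psi_i$ is $V_i$-Lipschitz, and $\psi_i(0)=0$. As in \cite[Section 3]{LS}, we symmetrize and use \eqref{eq:contr}. Together with \eqref{eq:cx} this gives
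\[
\Ex\Psi\le pa+2\,\Ex\max_{t\in T}\Bigl|\sum_i\ve_i\psi_i(t_i)\Bigr|\le pa+8A\,\Ex S .
\]
The event $\Omega_0\cap\{\Psi\le4\Ex\Psi\}$ has probability at least $2/3$. On it, \eqref{eq:WPsi} gives $W_p(U)\le C(A\,\Ex S+B\sigma_p)$. Proposition \ref{prop:up} completes the proof.
\end{proof}

\section{The case of comparable moments $q$ and $2q$}\label{sec:doub}

By Theorem \ref{thm:char}, only a one-dimensional estimate is left. We drop the index $i$ and write $M_r$ for $M_{i,r}$.

\begin{lemma}\label{lem:one}
Let $1<B\le\alpha$ and $q_0\ge2$. Suppose that $X$ satisfies \eqref{eq:doub} for $2\le q\le q_0$. Then
\[
B\|X\|_q\le4\Lambda(\alpha,B)\,M_1(B^{-q}),\qquad1\le q\le q_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\|X\|_2=1$. Write $u:=B^{-q}$ and $\Lambda:=\Lambda(\alpha,B)$. We use H\"older's inequality twice.

If $2\le s\le q$, choose an integer $k\ge0$ with $2^ks\le q<2^{k+1}s$. Interpolating between $\|X\|_{2^ks}\le\alpha^k\|X\|_s$ and $\|X\|_{2^{k+1}s}\le\alpha^{k+1}\|X\|_s$, we get
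\begin{equation}\label{eq:interp}
\|X\|_q\le\alpha^{k+2}\bigl(\alpha^{2s/q}\bigr)^{-2^k}\|X\|_s .
\end{equation}
Next, since $\|X\|_4\le\alpha$,
\[
1=\int_0^u(X^*)^2+\int_u^1(X^*)^2\le\bigl(\alpha^2uM_1(u)\bigr)^{2/3}+M_1(u)^2 .
\]
One of the last two terms is at least $1/2$, so
\begin{equation}\label{eq:low}
1\le3\max\{1,\alpha^2u\}M_1(u).
\end{equation}

\textbf{Case 1.} $q\le2$. Since $Bu\le1$ and $B\le\alpha$, \eqref{eq:low} gives
\[
B\|X\|_q\le B\le3\alpha^2M_1(u)\le3\Lambda M_1(u).
\]

\textbf{Case 2.} $q>2$ and $u>\alpha^{-4}$. Let $j\in\{0,1,2\}$ be the least number with $u\le\alpha^{j-2}$. Then $u>\alpha^{-4/2^j}$, that is, $\alpha^{4/q}>B^{2^j}$. By \eqref{eq:interp} with $s=2$ and by \eqref{eq:low},
\[
B\|X\|_q\le\alpha^{k+2}B^{1-2^{k+j}}\le\alpha^{-j}\Lambda\le3\Lambda M_1(u).
\]

\textbf{Case 3.} $u\le\alpha^{-4}$. Write $u=\alpha^{-2s}$. Then $2\le s\le q/2$ and $\alpha^{2s/q}=B$, so \eqref{eq:interp} gives $B\|X\|_q\le\Lambda\|X\|_s$. The Paley--Zygmund inequality for $|X|^s$ yields
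\[
\Pr\bigl(|X|>\tfrac12\|X\|_s\bigr)\ge(1-2^{-s})^2\alpha^{-2s}>u/2 .
\]
Hence $M_1(u)\ge X^*(u/2)/2\ge\|X\|_s/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to prove \eqref{eq:trade} for $2\le B\le\alpha$. Fix $p$ and $T$ with $\sigma_p<\infty$. If $X_i\notin L_p$, then $t_i=0$ for all $t\in T$, and we replace $X_i$ by $0$.

Let $1\le r\le p$ and $(i+1)^{-2}<u\le1$. Write $u=B^{-q}$, so that $0\le q\le2\log_2(i+1)$. If $q\le r$, then $M_{i,r}(u)\le B\|X_i\|_r$ by \eqref{eq:M1}. If $q>r$, then \eqref{eq:M1} and Lemma \ref{lem:one} give
\[
M_{i,r}(u)\le M_{i,q}(u)\le B\|X_i\|_q\le4\Lambda(\alpha,B)M_{i,1}(u).
\]
Since $\sum_{i\ge1}(i+1)^{-2}<1$, condition (iii) of Theorem \ref{thm:char} holds with $p_0=p$ and constants $(4\Lambda(\alpha,B),B)$. Condition (i) then gives \eqref{eq:trade}.
\end{proof}

\section{Optimality of the constants}\label{sec:opt}

The idea of testing \eqref{eq:ws} on maxima of variables with a lacunary distribution comes from \cite[Section 5]{SST}, where it is used to rule out $C_1=1$. We choose the atoms and their masses so as to be extremal for \eqref{eq:doub}.

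\begin{proof}[Proof of Theorem \ref{thm:opt}]
Let $X$ be symmetric and satisfy \eqref{eq:doub} for all $q\ge2$. Let $X_i$ be independent copies of $X$ and $Z_n:=\max_{i\le n}|X_i|$. By assumption,
\begin{equation}\label{eq:test}
\|Z_n\|_p\le C_1\Ex Z_n+C_2\|X\|_p .
\end{equation}

\textbf{The bound $C_1\ge\alpha^2$.} Fix $1<\gamma<\alpha^2$ and define $\kappa>0$ by $\gamma=(\alpha^2/\gamma)^\kappa$. For small $\eta>0$ put
\[
\delta_1:=\eta,\qquad\delta_j:=\eta^j\delta_{j-1}^{2j\kappa+1}\quad(j\ge2),\qquad\delta_0:=1-\sum_{j\ge1}\delta_j .
\]
We take $\eta$ so small that
\[
\delta_0\ge(\gamma/\alpha^2)^2\qquad\text{and}\qquad\delta_0+\sum_{j\ge2}\eta^j\le\alpha^4\delta_0^2 .
\]
Let $\Pr(|X|=\gamma^j)=\delta_j$ for $j\ge0$. All moments of $X$ are finite, because $\delta_j/\delta_{j-1}\to0$.

To check \eqref{eq:doub}, fix $q\ge2$ and put $z_j:=\gamma^{jq}\delta_j$. Let $j\ge1$. If $\delta_{j-1}\ge(\gamma/\alpha^2)^q$, then $\gamma^{2jq}\delta_j\le\alpha^{2q}z_jz_{j-1}$. Otherwise $j\ge2$ and $\gamma^q\le\delta_{j-1}^{-\kappa}$, so $\gamma^{2jq}\delta_j\le\eta^j$. Hence
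\[
\Ex|X|^{2q}\le\alpha^{2q}\Bigl(z_0^2+\sum_{j\ge1}z_jz_{j-1}\Bigr)\le\alpha^{2q}(\Ex|X|^q)^2 .
\]

Fix $p\ge1$ and $\theta>0$, take $n=\lfloor\theta/\delta_j\rfloor$, and let $j\to\infty$. Then $\Pr(Z_n\ge\gamma^j)\to1-e^{-\theta}$ and
\[
\Ex Z_n\le\gamma^{j-1}+n\sum_{l\ge j}\gamma^l\delta_l=\gamma^j\bigl(\gamma^{-1}+\theta+o(1)\bigr).
\]
Dividing \eqref{eq:test} by $\gamma^j$, we get in the limit $(1-e^{-\theta})^{1/p}\le C_1(\gamma^{-1}+\theta)$. Now let $p\to\infty$, then $\theta\to0$, and then $\gamma\to\alpha^2$.

\medskip
\textbf{The bound $C_1\ge\frac12\Lambda(\alpha,2C_2)$.} Let $B:=2C_2$ and choose $k$ with
\[
\Lambda:=\Lambda(\alpha,B)=\alpha^{k+2}B^{1-2^k}.
\]
If $\Lambda<B$, then $B>\alpha$, and so $\Lambda=\alpha^2\le C_1$. We may therefore assume that $\Lambda\ge B$.

For large $p$ put $\delta:=B^{-p}$ and let
\[
\Pr(|X|=\alpha^{j+2})=\delta^{2^j}\quad(0\le j\le k),\qquad\Pr(|X|=1)=w:=1-\sum_{j=0}^k\delta^{2^j}.
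\]
If $p$ is large enough, then $w\ge\max\{1/2,\alpha^{-4}\}$. For $q\ge2$ and $z_j:=\alpha^{(j+2)q}\delta^{2^j}$ we then have
\[
\Ex|X|^{2q}=w+\alpha^{2q}z_0+\alpha^{2q}\sum_{j<k}z_j^2\le\alpha^{2q}\Bigl(w+\sum_{j\le k}z_j\Bigr)^2=\alpha^{2q}(\Ex|X|^q)^2 .
\]
So \eqref{eq:doub} holds.

Take $n=\lfloor1/(p\delta)\rfloor$ and let $p\to\infty$. Then $n(1-w)\to0$, so $\Ex Z_n\to1$. Also
\[
\|X\|_p\to\max\Bigl\{1,\max_{j\le k}\alpha^{j+2}B^{-2^j}\Bigr\}=\Lambda/B .
\]
For large $p$ we have $\Pr(Z_n=\alpha^{k+2})\ge n\delta^{2^k}/2$, so $\liminf\|Z_n\|_p\ge\Lambda$. Thus \eqref{eq:test} gives
\[
\Lambda\le C_1+C_2\Lambda/B=C_1+\Lambda/2 .\qedhere
\]
\end{proof}

\end{document}
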